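# The optimal Berry–Esseen exponent for quasi-local statistics of clustering spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reddy, Vadlamani and Yogeshwaran proved a central limit theorem for quasi-local statistics of exponentially clustering spin models on Cayley graphs of polynomial growth. We prove it under weaker moment, stabilisation and variance hypotheses, and we find the rate. Suppose the growth has degree $d$, correlations decay like $e^{-cs^b}$, and the statistic has variance $\sigma^2$ in a window of $N$ sites. Then the Kolmogorov distance to the normal law is at most $N^{o(1)}\sigma^{-b/(b+d)}$. Stationarity is not needed, and in this generality the exponent is optimal. For $b<1/2$ the classical rate $N^{-1/2}$ fails even for stationary models. We also obtain nearly matching bounds for local statistics on groups of faster growth, and we more than double the best known exponent for clustering point processes in $\mathbb R^d$.

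## 1. Introduction

Let $V$ be a Cayley graph of an infinite finitely generated group. Write $B(x,r)$ for closed balls, $w_r=|B(x,r)|$, and $W_n=B(o,n)$. Polynomial growth of degree $d$ means $w_r\asymp(1+r)^d$. By the theorems of Gromov and Bass–Guivarc'h, every group of polynomial growth has such a degree. For a random variable $H$ with standard deviation $\sigma\in(0,\infty)$, put
$$\operatorname{Kol}(H)=\sup_u\big|\mathbb P(H-\mathbb EH\le\sigma u)-\Phi(u)\big|,$$
where $\Phi$ is the standard normal distribution function.

A *spin model* is a random set $\mathcal P\subset V$. It *clusters exponentially with exponent* $b>0$ if, for some $a<1$ and all disjoint finite $U,U'$ with $|U|+|U'|=k$,
$$\big|\mathbb P(U\cup U'\subset\mathcal P)-\mathbb P(U\subset\mathcal P)\mathbb P(U'\subset\mathcal P)\big|\le Ck^{ak}e^{-c\operatorname{dist}(U,U')^b}.\tag{1}$$
The statistics of interest are $H_n=\sum_{x\in\mathcal P_n}\xi(x,\mathcal P_n)$, where $\mathcal P_n=\mathcal P\cap W_n$. The *stabilisation radius* of the score $\xi(x,\mathcal P_n)$ is the least radius outside which changes to the configuration do not change the score. Put $N=w_n$.

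### Known results

The main theorem of Reddy, Vadlamani and Yogeshwaran [1] gives $\operatorname{Kol}(H_n)\to0$, without a rate, under these hypotheses:

- $V$ has polynomial growth, and $\mathcal P$ is stationary and satisfies (1);
- the scores are translation invariant, obey a deterministic growth bound, and have all moments;
- the stabilisation radii have stretched-exponential tails;
- $\operatorname{Var}H_n\ge cN^\nu$ for some $\nu>0$.

It also treats local scores on graphs whose balls form a Følner sequence. Björklund and Gorodnik [2] prove a related qualitative theorem for groups of subexponential growth. Błaszczyszyn, Yogeshwaran and Yukich [3, 4] prove qualitative theorems in $\mathbb R^d$. The recent work [4] dispenses with stationarity and the growth bound, and allows a weaker, distributional form of localisation than ours.

The best rate I know under clustering of correlation functions alone is due to Fenzl [5]. He considers stationary simple point processes in $\mathbb R^d$ whose correlation functions satisfy
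$$|\rho(\mathbf x,\mathbf y)-\rho(\mathbf x)\rho(\mathbf y)|\le C^kk!^a e^{-c\operatorname{dist}(\mathbf x,\mathbf y)^b},\qquad 0\le a<1,\tag{2}$$
where $k$ is the total number of points. He assumes variance of volume order, a power growth bound, and stretched-exponential tails for scores and radii. With $\lambda=d/((1-a)b)$, his bound in a window of volume $N$ is at best $O(N^{-1/(6+4\lambda)})$.

Faster rates are known under other hypotheses. When the mixing bound has only a *polynomial* prefactor in the size of the sets, Cong and Xia [6] and Cong, Xia and Yukich [7] obtain the Wasserstein rate $N^{1-3\nu/2}$, up to logarithms, for $\nu>2/3$. See [8] for Kolmogorov bounds when $\nu=1$. Nearly optimal rates also hold when the moment generating function has a zero-free disc [9, 10, 11]. Theorem 5 shows that (1) alone does not give such rates.

### New results

Let $(\omega_x)_{x\in V}$ be a random field with values in any measurable space, and let $\mathcal F_U=\sigma(\omega_x:x\in U)$. Fix $A\ge1$, $b>0$ and $\tau\ge1$. Our only assumption on the field is
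$$|\operatorname{Cov}(f,g)|\le\exp\big(Ak^\tau\log(k+1)-s^b/A\big).\tag{M}$$
This is required whenever $|f|,|g|\le1$ are measurable for $\mathcal F_U$ and $\mathcal F_{U'}$ respectively, $|U|+|U'|\le k$, and $\operatorname{dist}(U,U')\ge s>0$. Both (1) and exponential $\alpha$-mixing imply (M) with $\tau=1$.

Let $W\subset V$ be any set of $N\ge3$ sites, and let $X_x$, $x\in W$, be real random variables. Put
$$H=\sum_{x\in W}X_x,\qquad\sigma^2=\operatorname{Var}H>0,\qquad\psi(t)=\max_{x\in W}\big\|X_x-\mathbb E[X_x\mid\mathcal F_{B(x,t)}]\big\|_2 .$$
Constants $c,C$ depend only on the graph and the parameters in the hypotheses.

**Theorem 1.** *Let $V$ have polynomial growth of degree $d$, assume (M), and put $\beta=b/(b+\tau d)$.*

*(a) Suppose $\|X_x\|_p\le A$ for some $p>2$, and $\psi(t)\le A_jt^{-j}$ for all $j,t\ge1$. Then for every $\varepsilon>0$,*
$$\operatorname{Kol}(H)\le C_\varepsilon N^\varepsilon\Big[\sigma^{-\beta}+(N/\sigma^p)^{1/(p+1)}\Big].$$

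*(b) Suppose $\mathbb E\exp(|X_x|^c)\le A$ and $\psi(t)\le Ae^{-t^c}$ for some $c>0$. Then*
$$\operatorname{Kol}(H)\le e^{C\sqrt{\log N}}\,\sigma^{-\beta}.$$

**Corollary 2.** *Let $\mathcal P$ satisfy (1) on a graph of polynomial growth of degree $d$. Suppose that, uniformly in $n$ and $x$, the scores have bounded $p$-th moments for some $p>2$, and the tails of the stabilisation radii decay faster than every power. If $\operatorname{Var}H_n\ge cN^\nu$, then*
$$\operatorname{Kol}(H_n)=O(N^{-\kappa+\varepsilon}),\qquad\kappa=\min\Big\{\frac{\nu b}{2(b+d)},\ \frac{p\nu-2}{2(p+1)}\Big\}.$$
*In particular the central limit theorem holds as soon as $p\nu>2$. If the scores and radii have stretched-exponential tails, it holds as soon as $\operatorname{Var}H_n\ge e^{C\sqrt{\log N}}$ with $C$ large enough.*

The threshold $p\nu>2$ is sharp in the setting of Theorem 1. Take independent $X_x$ equal to $\pm N^{1/p}$ with probability $1/(2N)$ each, and to $0$ otherwise. Then $\sigma^2=N^{2/p}$ and $\mathbb P(H=0)\ge1/4$.

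**Corollary 3.** *Let a stationary simple point process satisfy (2), and let $H$ be a sum of scores of its restriction to a cube of volume $N$. Suppose that, uniformly in $N$ and under all one-point Palm measures, the scores have all moments and the tails of the stabilisation radii decay faster than every power. If $\operatorname{Var}H\ge cN^\nu$, then $\operatorname{Kol}(H)=O(N^{-\nu/(2+2\lambda)+\varepsilon})$.*

For $\nu=1$ this more than doubles the exponent of [5]. For example, when $d=b=2$ and $a=0$, the exponent rises from at most $1/10$ to $1/4-\varepsilon$. Neither [5] nor [6, 7] gives a rate for $\nu\le2/3$.

**Theorem 4.** *Suppose $w_r\le\exp(Ar^\alpha)$ for $r\ge1$, and (M) holds with $\tau=1$ and $b>\alpha>0$. Let $|X_x|\le1$ be $\mathcal F_{B(x,t)}$-measurable for a fixed $t$, and let $\sigma^2\ge cN^\nu$ with $\nu>0$. Then*
$$\operatorname{Kol}(H)\le C(\log N)^{-(b-\alpha)/(2\alpha)}.$$

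In the lower bounds, $S_n=\sum_{x\in W_n}\omega_x$ is the magnetisation, where $\omega_x=2\cdot\mathbf 1\{x\in\mathcal P\}-1$. The spins will be pairwise independent fair signs, so $\sigma^2=N=w_n$.

**Theorem 5.** *(a) Let $V$ have polynomial growth of degree $d$, and let $b>0$ and $\tau\ge1$. For every large $n$ there is a spin model with*
$$\operatorname{Kol}(S_n)\ge c\,\sigma^{-\beta}(\log N)^{-1/2}.$$
*It satisfies (M), and also (1) if $\tau=1$, with constants independent of $n$.*

*(b) Suppose $\log w_r\ge cr^\alpha$ for $r\ge1$, and $b>\alpha>0$. For every large $n$ there is a spin model satisfying (1), with constants independent of $n$, such that*
$$\operatorname{Kol}(S_n)\ge c(\log N)^{-(b-\alpha)/(2\alpha)}(\log\log N)^{-1/2}.$$

*(c) Let $V=\mathbb Z^d$ with the $\ell^\infty$ metric, let $0<b<1/2$, and put $\beta=b/(b+d)$. There is a single stationary spin model satisfying (1) such that, for infinitely many $n$,*
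$$\operatorname{Kol}(S_n)\ge\sigma^{-(2d+1)\beta}(\log N)^{-C}.$$
*Here $(2d+1)\beta<1$.*

By (a), the exponent $\beta$ in Theorem 1 cannot be increased. Enlarging the window by zero scores shows this in every regime $\sigma^2\asymp N^\nu$, $0<\nu\le1$. By (b), Theorem 4 is sharp up to $\sqrt{\log\log N}$ when $\log w_r\asymp r^\alpha$, which includes all groups of exponential growth.

The models in (a) and (b) are not stationary. For stationary models on cubes with $b<1/2$, the best exponent lies between $\beta$ and $(2d+1)\beta$. I do not determine it.

### Method

Clustering controls only polynomials of limited degree in the scores. We replace the exponential of a block sum by a Taylor polynomial and evaluate products of these by a cluster expansion. Positivity of the true expectation then forces an approximate cumulant polynomial to be dominated by its quadratic term.

Several ingredients come from earlier work. Truncating products under bounded independence is in the spirit of Gopalan, Kane and Meka [12]. The use of Marcinkiewicz's theorem with higher cumulants goes back to Janson [13]. Lemma 6 is the standard Dobrushin–Shearer induction; see [14, 15]. The reflection argument in Lemma 7 adapts ideas of Michelen and Sahasrabudhe [9] and Eremenko and Fryntov [10]. The hard-core process in §6 is Shearer's [14].

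## 2. Deduction of the corollaries

Let $\chi_L$ denote clipping to $[-L,L]$. Suppose $\|X_x\|_p\le A$, and $X_x$ agrees with an $\mathcal F_{B(x,t)}$-measurable variable $X'$ outside an event of probability at most $\varphi>0$. With $L=A\varphi^{-1/p}$,
$$\big\|X_x-\mathbb E[X_x\mid\mathcal F_{B(x,t)}]\big\|_2\le\|X_x-\chi_L(X')\|_2\le A^{p/2}L^{1-p/2}+2L\varphi^{1/2}=3A\varphi^{1/2-1/p}.$$
So the tail assumptions on stabilisation radii give the required bounds on $\psi$.

A function $|f|\le1$ of finite configurations has the Möbius expansion $f(\eta)=\sum_{I\subset\eta}\hat f(I)$, with $|\hat f(I)|\le2^{|I|}$. This is the factorial moment expansion used in [1, 3].

For a spin model, expanding $f$ and $g$ bounds their covariance by $3^kCk^{ak}e^{-cs^b}$. So (1) implies (M) with $\tau=1$, and Corollary 2 follows from Theorem 1.

For a point process, let $\omega_x$ be its restriction to $x+[0,1)^d$, and use the $\ell^\infty$ metric on $\mathbb Z^d$. By induction, (2) bounds the $l$-point correlation function by $C^ll!^a$. Hence the expansions converge absolutely, and point counts in unit cubes have all moments. For $s\ge1$ we get
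$$|\operatorname{Cov}(f,g)|\le e^{-c(s-1)^b}\sum_l\frac{(2Ck)^l}{l!^{1-a}}\le 2\exp\big(C'k^{1/(1-a)}-c(s-1)^b\big).$$
This gives (M) with $\tau=1/(1-a)$, so $\beta=1/(1+\lambda)$.

Let $X_x$ be the sum of the scores in $x+[0,1)^d$. It is bounded by the point count times the largest absolute score. It therefore has all moments, by Cauchy–Schwarz and the Campbell–Mecke formula. The same formula bounds the probability that some point of the cube has stabilisation radius at least $t$. Theorem 1(a) with large $p$ gives Corollary 3.

## 3. Two lemmas

Let $\Gamma$ be a graph on a finite set $J$ whose closed neighbourhoods have at most $\Delta$ vertices. Write $\bar I$ for the closed neighbourhood of $I\subset J$.

**Lemma 6.** *Give each nonempty connected set $\gamma\subset J$ a complex weight $\zeta_\gamma$, and put*
$$\Xi_I=\sum_{I'\subset I}\ \prod_{\gamma\text{ component of }I'}\zeta_\gamma .$$
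*Suppose $\sum_{\gamma\ni j}2^{|\gamma|}|\zeta_\gamma|\le1/(2\Delta)$ for every $j$. Then every $\Xi_I$ is nonzero, and $|\Xi_I/\Xi_{I\setminus j}-1|\le1/(2\Delta)$ for $j\in I$. The hypothesis holds if $|\zeta_\gamma|\le(8\Delta^3)^{-|\gamma|}$.*

*Proof.* We have $\Xi_I=\Xi_{I\setminus j}+\sum_{j\in\gamma\subset I}\zeta_\gamma\Xi_{I\setminus\bar\gamma}$. By induction on $|I|$,
$$|\Xi_{I\setminus\bar\gamma}/\Xi_{I\setminus j}|\le(1-1/(2\Delta))^{-\Delta|\gamma|}\le2^{|\gamma|},$$
which proves the first assertion. For the second, walking around a spanning tree shows that at most $\Delta^{2l}$ connected sets of size $l$ contain $j$. ∎

**Lemma 7.** *There is an absolute constant $C_0\ge1$ with the following property. Let $Q(z)=\sum_{l=2}^mq_lz^l$ have real coefficients, and suppose $\operatorname{Re}Q(x+iy)\le Q(x)+1$ for $|x+iy|\le1$. Then $\sum_l|q_l|\le C_0^m(1+|q_2|)$.*

*Proof.* Put $D=\sum|q_l|$ and $u(x,y)=\operatorname{Re}Q(x+iy)$. For $0<h\le1/8$, consider the harmonic function
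$$v(x,y)=u(x,y)-u(x,2h-y)+\Big(1-\frac yh\Big)+2D\,\frac{\cosh(x/h)}{\cosh(1/(2h))}\sin\Big(1-\frac yh\Big)$$
on the rectangle $|x|\le1/2$, $0\le y\le h$. It vanishes on the top side, and it is nonnegative on the bottom side by hypothesis. It is nonnegative on the vertical sides because $|Q'|\le2D$ for $|x|\le1/2$, $|y|\le1/4$. Hence $v\ge0$, and so $v_y(x,h)\le0$.

Now $u_y=-\operatorname{Im}Q'$, and $y\operatorname{Im}Q'(x+iy)$ is even in $y$. So for $0<r\le1/8$,
$$E+y\operatorname{Im}Q'(x+iy)\ge0\quad(|x|\le1/4,\ |y|\le r),\qquad\text{where }E=1+2De^{-1/(4r)}.$$

For $|x|\le1/8$, the function $\phi\mapsto E+r\sin\phi\,\operatorname{Im}Q'(x+re^{i\phi})$ is therefore nonnegative. By Taylor expansion, its mean is $G(x)=E+r^2Q''(x)/2$. Its mean against $\cos\phi$ is $r^3Q'''(x)/8=rG'(x)/4$. Thus $|G'|\le4G/r$, and Gronwall's inequality gives
$$\max_{|x|\le1/32}|Q''(x)|\le2r^{-2}(E+|q_2|)e^{1/(8r)}.$$

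By Bernstein's growth inequality, a polynomial of degree at most $m$ bounded by $1$ on $[-1,1]$ is bounded by $(2|z|+1)^m$ at $z\in\mathbb C$. Apply this to $Q''(z/32)$ and use Cauchy's estimates for $Q''$ on the unit circle. We obtain
$$D\le2\cdot130^mr^{-2}\Big[(1+|q_2|)e^{1/(8r)}+2De^{-1/(8r)}\Big].$$
Take $r=1/(Cm)$ with $C$ large. The coefficient of $D$ on the right is then at most $1/2$, and the lemma follows. ∎

## 4. Normal approximation from approximate factorisation

Keep $\Gamma,J,\Delta$ as above. For a multi-index $\alpha\in\mathbb N_0^J$, let $\alpha_\gamma$ be its restrictions to the components $\gamma$ of its support.

**Proposition 8.** *Let $N\ge\max(3,|J|)$, let $k\ge1$ be an integer, and let $m\ge2$ be even. Let $Y_j$, $j\in J$, be bounded centred real random variables. Assume, for all $|\alpha|\le2k$, that*
$$\Big|\mathbb EY^\alpha-\prod_\gamma\mathbb EY^{\alpha_\gamma}\Big|\le N^{-4k},\tag{H1}$$
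$$|\mathbb EY^\alpha|\le1\quad\text{if }\max_j\alpha_j\le2m.\tag{H2}$$
*If $S=\sum_jY_j$ has variance $\sigma^2>0$, then, with an absolute constant $C$,*
$$\operatorname{Kol}(S)\le C^m\big(k^{-1/2}+\Delta^3N^{8/m}/\sigma\big).$$

*Proof.* Put $\rho_0=1/(32\Delta^3)$ and $\rho=\rho_0N^{-8/m}/2$. We may assume
$$\min(\sqrt k,\sigma\rho)\ge C_*^m\tag{3}$$
for a large absolute constant $C_*$, since otherwise the bound is trivial. By (H2), $\sigma\le N$.

**Step 1: cluster expansion.** Define a linear functional on polynomials in formal variables $y_j$ by
$$\mathcal Ey^\alpha=\prod_\gamma\big(\mathbf 1\{|\alpha_\gamma|\le2k\}\,\mathbb EY^{\alpha_\gamma}\big).$$
Put
$$P(z)=\sum_{l=0}^m\frac{z^l}{l!},\qquad F(z)=\prod_jP(zy_j),\qquad\Xi(z,w)=\mathcal E[F(z)F(w)].$$

The polynomial $Z_j=P(zy_j)P(wy_j)-1$ has degree at most $2m$ in $y_j$ and no constant term. For $|z|,|w|\le\rho_0$, the absolute values of its coefficients sum to at most $e^{2\rho_0}-1\le1/(8\Delta^3)$. Expanding $\prod_j(1+Z_j)$ identifies $\Xi$ with $\Xi_J$ in Lemma 6, for the weights $\zeta_\gamma=\mathcal E\prod_{j\in\gamma}Z_j$. By (H2), $|\zeta_\gamma|\le(8\Delta^3)^{-|\gamma|}$.

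So $\Xi$ is a product of $|J|$ analytic factors, each within $1/2$ of $1$. On this polydisc it therefore has an analytic logarithm, vanishing at the origin, with $|\log\Xi|\le N$.

Up to total degree $m$ in $(z,w)$, the product $F(z)F(w)$ agrees with $\exp((z+w)\sum y_j)$. Hence the Taylor polynomial of $\log\Xi$ of degree $m$ has the form $K(z+w)$, where
$$K(u)=\sum_{l=2}^mc_lu^l,\qquad c_l\in\mathbb R,\qquad|2c_2-\sigma^2|\le N^{-6}.$$
Here we used $\mathbb EY_j=0$ and (H1). Cauchy's estimate for the remaining homogeneous parts gives
$$|\log\Xi(z,w)-K(z+w)|\le N\sum_{l>m}(\rho/\rho_0)^l\le N^{-7}\qquad(|z|,|w|\le\rho).\tag{4}$$

**Step 2: return to the true expectation.** Let $R$ be the largest number in $(0,\rho]$ with $\sum_l|c_l|(2R)^l\le k/4$, and put $r=R/e$. Let $G(z)$ be the Taylor polynomial of degree $k$ of $F(z)$, evaluated at $y=Y$.

By (4), $|\Xi|\le2e^{k/4}$ on the polydisc of radius $R$. Take $|z|,|w|\le r$. By Cauchy's estimates, the terms $z^lw^{l'}$ of $\Xi$ with $\max(l,l')>k$ sum to at most $4e^{-3k/4}$ in modulus.

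The coefficient of $z^lw^{l'}$ in $F(z)F(w)$ is a polynomial of degree $l+l'$ in $y$. Its coefficients are nonnegative and sum to at most $N^{l+l'}/(l!\,l'!)$. By (H1), replacing $\mathcal E$ by $\mathbb E$ in all terms with $l,l'\le k$ costs at most $e^2N^{-2k}\le e^{-k}$.

Since $|K(z+w)|\le k/4$, we conclude that for $|z|,|w|\le r$,
$$\mathbb E[G(z)G(w)]=e^{K(z+w)}(1+\delta),\qquad|\delta|\le2N^{-7}+5e^{-k/2}\le\tfrac14.\tag{5}$$

**Step 3: positivity.** Let $|x+iy|\le r$, and take $z=x/2+iy$ and $w=x/2$. Cauchy–Schwarz gives
$$|\mathbb E[G(z)G(w)]|^2\le\mathbb E[G(z)G(\bar z)]\;\mathbb E[G(w)^2].$$
By (5), this implies $\operatorname{Re}K(x+iy)\le K(x)+\log(5/3)$. Lemma 7, applied to $K(rz)$, yields
$$\sum_l|c_l|r^l\le C_0^m(1+\sigma^2r^2).\tag{6}$$

Put $T=\sigma r/(8C_0^m)$. If $R=\rho$, then $\sigma r=\sigma\rho/e$. If $R<\rho$, then maximality of $R$ and (6) give $k/4\le(2eC_0)^m(1+\sigma^2r^2)$. In either case, by (3),
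$$T\ge C^{-m}\min(\sqrt k,\sigma\rho)\ge2.\tag{7}$$
Also $T\le\sigma\le N$, and $c_2(2R)^2\le k/4$ gives $T\le\sqrt k$.

Let $0<|t|\le T$ and $\theta=t/\sigma$, so that $|\theta|\le r$. By (6),
$$\sum_{l\ge3}|c_l||\theta|^l\le2C_0^m\sigma^2r^2(|\theta|/r)^3=|t|^3/(4T).$$
Therefore
$$|e^{K(i\theta)}-e^{-t^2/2}|\le C\big(|t|^3e^{-t^2/4}/T+N^{-6}\big).\tag{8}$$

**Step 4: the characteristic function.** From now on evaluate $F$ at $y=Y$. Let $\Omega$ be the event that $\rho^m\sum_jY_j^m\le N^{-2}$ and $e|\theta S|\le k/2$. By (H2) and the inequalities of Markov and Chebyshev,
$$\mathbb P(\Omega^c)\le N^{-5}+4e^2t^2/k^2.$$

For $|u|\le1$ we have $|P(u)e^{-u}-1|\le|u|^m$. So on $\Omega$,
$$|F(z)e^{-zS}-1|\le2N^{-2}\qquad(|z|\le\rho).$$
In particular $|F|\le2e^{k/2}$ on the circle $|z|=e|\theta|$. Cauchy's estimates then give $|F(i\theta)-G(i\theta)|\le2e^{-k/2}$ on $\Omega$.

On $\Omega^c$ we use Cauchy–Schwarz and the bound $\mathbb E|G(i\theta)|^2\le5/4$ from (5). Altogether,
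$$|\mathbb Ee^{i\theta S}-\mathbb EG(i\theta)|\le C\big(N^{-2}+e^{-k/2}+|t|/k\big).$$
Combining this with (5) at $w=0$ and with (8), we get
$$|\mathbb Ee^{itS/\sigma}-e^{-t^2/2}|\le C\Big(\frac{|t|^3e^{-t^2/4}}T+\frac{1+|t|}{T^2}\Big)\qquad(|t|\le T).$$
For $|t|\le1/T$, use instead the trivial bound $t^2$. Esseen's smoothing inequality [16, §XVI.3] gives
$$\operatorname{Kol}(S)\le\frac1\pi\int_{-T}^T\frac{|\mathbb Ee^{itS/\sigma}-e^{-t^2/2}|}{|t|}\,dt+\frac CT\le\frac{C'}T .$$
Now apply (7). ∎

## 5. Proofs of the upper bounds

For $t\ge1$, write $u\lessapprox v$ if $u\le t^Ce^{C\sqrt{\log N}}v$, where $C$ does not depend on $t$.

**Proposition 9.** *Assume polynomial growth of degree $d$ and (M). Let each $X_x$ be centred and $\mathcal F_{B(x,t)}$-measurable, with $\mathbb EX_x^2\le1$ and $|X_x|\le L$, where $L\ge1$. Then, uniformly in $L$,*
$$\operatorname{Kol}(H)\lessapprox\sigma^{-\beta}+L/\sigma .$$

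*Proof.* Since $\sigma\le N$, we may assume $\sigma\ge1$ and $t,L\le N$. For an integer $\ell\ge2$, put
$$s_\ell=4t+C_1\big(\ell^\tau t^{d\tau}\log(N\ell)\big)^{1/b}.$$
Consider a product of at most $\ell$ scores, with repetitions allowed, split into groups at mutual distances at least $s_\ell$. Split off one group at a time using (M). If $C_1$ is large, the expectation factorises over the groups up to an error
$$\ell L^\ell\exp\big(A(\ell w_t)^\tau\log(\ell w_t+1)-(s_\ell/2)^b/A\big)\le N^{-4\ell}.\tag{9}$$

*Blocks.* The constant $\Delta=\lceil\sup_{s\ge1}w_{4s}/w_{s/3}\rceil$ is finite. Put
$$k=\lceil\sigma^{2\beta}\rceil,\qquad m=2\lceil\sqrt{\log N}\rceil,\qquad q=4\Delta m,\qquad s=s_{4\Delta k}.$$
Choose a maximal $s$-separated subset of $W$, and assign each site of $W$ to a nearest chosen point. This divides $W$ into blocks of size at most
$$D=w_s\lessapprox k^{\tau d/b}\lessapprox\sigma^{2(1-\beta)}.$$
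Join two blocks if their distance is less than $s$. Adjacent blocks have centres within distance $3s$, and the balls of radius $s/3$ about the centres are disjoint. So closed neighbourhoods have size at most $\Delta$.

*Block moments.* Let $H_j$ be the sum of the scores in block $j$. Expand $\mathbb EH_j^q$ over $q$-tuples of sites. In each tuple, join two indices if their sites are at distance less than $s_q$, and factorise over the components using (9). The total error is at most $1$.

A singleton component has expectation zero. A component of size $i\ge2$ has expectation at most $L^{i-2}$ in modulus. By counting labelled spanning trees, a block contains at most $D(qw_{s_q})^i$ connected $i$-tuples. There are at most $q^q$ partitions of the indices, and $DL^{i-2}\le\max(\sqrt D,L)^i$. Hence $\|H_j\|_q\le\Lambda/2$, where
$$\Lambda=2+2q^2w_{s_q}\max(\sqrt D,L)\lessapprox\sigma^{1-\beta}+L.$$

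*The hypotheses of Proposition 8.* Put $Y_j=H_j/\Lambda$. Expanding into scores and using (9) shows that (H1) holds even for $|\alpha|\le4\Delta k$.

For (H2), colour the block graph properly with $\Delta$ colours. Let $|\alpha|\le2k$ and $\max_j\alpha_j\le2m$, and let $\alpha^{(i)}$ be the restriction of $\alpha$ to colour $i$. If $\alpha^{(i)}\ne0$, then
$$\mathbb EY^{2\Delta\alpha^{(i)}}\le\prod_j\mathbb EY_j^{2\Delta\alpha^{(i)}_j}+N^{-4k}\le1,$$
because $2\Delta\alpha_j\le q$ and $\|Y_j\|_q\le1/2$. Hölder's inequality over the colours gives (H2).

Proposition 8 now gives $\operatorname{Kol}(H)\le C^m(k^{-1/2}+\Delta^3N^{8/m}\Lambda/\sigma)$, which is the claim. ∎

We shall use an elementary perturbation bound. Let $\mathcal D=(H-\mathbb EH)-(H'-\mathbb EH')$ and $0<\eta\le1/2$. If $\|\mathcal D\|_2\le\eta\sigma$ and $\mathbb P(|\mathcal D|>\eta\sigma)\le\eta$, then the standard deviation $\sigma'$ of $H'$ satisfies
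$$|\sigma'/\sigma-1|\le\eta,\qquad\operatorname{Kol}(H)\le\operatorname{Kol}(H')+C\eta.\tag{10}$$
The first bound is the triangle inequality. The second holds because $\sup_u|\Phi((u\pm\eta)\sigma/\sigma')-\Phi(u)|\le C\eta$.

**Proof of Theorem 1(a).** Rescale so that $\|X_x\|_p\le1$; then $\sigma\le N$. Put $\delta=(N/\sigma^p)^{1/(p+1)}$. We may assume that $N$ is large, $\sigma\ge1$ and $\delta\le1$. For a small $\varepsilon'>0$, put
$$t=N^{\varepsilon'},\qquad L=\sigma\delta=(N\sigma)^{1/(p+1)}\in[1,N],\qquad L'=N^{1+6/(p-2)}.$$
Note that $NL^{-p}=\delta$ and $\delta\ge1/N$. Define
$$\tilde X_x=\mathbb E[X_x\mid\mathcal F_{B(x,t)}],\qquad H'=\sum_x\chi_L(\tilde X_x),\qquad U_x=\chi_{L'}(\tilde X_x)-\chi_L(\tilde X_x).$$
Both $\psi(t)$ and $(L')^{1-p/2}$ are at most $N^{-3}$. Hence $\|H-H'-\sum U_x\|_2\le2N^{-2}$. Moreover,
$$\mathbb P(\exists x:U_x\ne0)\le\delta,\qquad\sum_x\mathbb E|U_x|\le NL^{1-p}\le L,\qquad\sum_x\mathbb EU_x^2\le NL^{2-p}\le L^2.$$

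By (M), there is $s\lessapprox1$ such that $|\operatorname{Cov}(U_x,U_y)|\le N^{-2}$ whenever $\operatorname{dist}(x,y)>s$. Thus $\operatorname{Var}\sum U_x\le w_sL^2+1\lessapprox L^2$. It follows that
$$\|\mathcal D\|_2\lessapprox\sigma\delta,\qquad\mathbb P(|\mathcal D|>2\sigma\delta)\le\delta+4N^{-4}.$$

So the two conditions for (10) hold with some $\eta\lessapprox\delta$, and we may assume $\eta\le1/2$. Apply (10), and then Proposition 9 to the centred summands of $H'$. This gives $\operatorname{Kol}(H)\lessapprox\sigma^{-\beta}+\delta$. Finally choose $\varepsilon'$ small in terms of $\varepsilon$. ∎

**Proof of Theorem 1(b).** Rescale so that $\mathbb EX_x^2\le1$, and assume again that $N$ is large and $\sigma\ge1$. Take $t=L=(\log N)^C$ with $C$ large, and define $H'$ as above. Then
$$\|X_x-\chi_L(\tilde X_x)\|_2\le\|X_x-\chi_L(X_x)\|_2+\psi(t)\le N^{-3}.$$
Apply (10) with $\eta=1/N$, and then Proposition 9. ∎

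**Proof of Theorem 4.** We may assume that $N$ is large. Put $Y_x=(X_x-\mathbb EX_x)/2$, so that (H2) is immediate. Join sites at distance less than $s=(\nu\log N/(24A))^{1/\alpha}$. Then we may take $\Delta\le N^{\nu/24}$.

Take $k=\lfloor c'(\log N)^{b/\alpha-1}\rfloor$ with $c'$ small. By (M), the error in (H1) is at most
$$2k\exp\big(2Akw_t\log(2kw_t+1)-(s-2t)^b/A\big)\le N^{-4k}.$$
Proposition 8 with a fixed even $m\ge64/\nu$ gives $\operatorname{Kol}(H)\le C(k^{-1/2}+N^{-\nu/4})$. ∎

## 6. Proof of the lower bounds

Let $Z$ be standard normal. If $X$ has mean $0$ and variance $1$, and $g$ has total variation $\operatorname{TV}(g)$, then integration by parts gives
$$|\mathbb Eg(X)-\mathbb Eg(Z)|\le\operatorname{TV}(g)\operatorname{Kol}(X).\tag{11}$$
In parts (a) and (c) we verify an exact form of clustering:
$$\mathcal F_U\text{ and }\mathcal F_{U'}\text{ are independent if }\operatorname{dist}(U,U')>C(|U|+|U'|)^{\tau/b}.\tag{12}$$
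Condition (12) bounds the covariance in (M) by $\exp(C^bk^\tau-s^b)$. So it implies (M), and it implies (1) when $\tau=1$.

### Parts (a) and (b)

Let $\mathbb P_0$ be the law of independent fair signs. Suppose $W_n$ is divided into $M$ cells with sizes between $v$ and $Cv$. Put $\theta=(8\log M/v)^{1/2}$, and assume that $M\to\infty$ and $\theta\to0$. Let $S^{(j)}$ be the spin sum in cell $j$, and put $a_j=\mathbb E_0e^{i\theta S^{(j)}}\in[0,M^{-4}]$. Define
$$f=\tfrac12\operatorname{Re}\prod_{j=1}^M\big(e^{i\theta S^{(j)}}-a_j\big),\qquad d\mathbb P=(1+f)\,d\mathbb P_0 .$$
We have $|f-\frac12\cos\theta S_n|\le M^{-3}$ and $\mathbb E_0f=0$, so $\mathbb P$ is a probability measure. Integrating out any one cell annihilates $f$. Hence, under $\mathbb P$, the spins in any set that misses a cell are independent fair signs.

Put $X=S_n/\sqrt N$ and $T=\theta\sqrt N\asymp\sqrt{M\log M}$. The functions $g(u)=e^{-u^2/2}\cos Tu$ and $g(u)\cos Tu$ have total variation $O(T)$. By (11) and the classical Berry–Esseen theorem under $\mathbb P_0$,
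$$\mathbb Eg(X)-\mathbb Eg(Z)=\tfrac12\mathbb E\big[e^{-Z^2/2}\cos^2TZ\big]+O(\theta+M^{-3})\ge\tfrac1{10}$$
for large $n$. So (11) gives
$$\operatorname{Kol}(S_n)\ge c(M\log M)^{-1/2}.\tag{13}$$

**(a)** Put $\ell=n^{1-\beta}$. Take the nearest-point cells of a maximal $\ell$-separated subset of $W_n$. A cell with centre $x$ lies in $B(x,\ell)$ and contains $B(x,\ell/3)\cap W_n$. The latter contains a ball of radius $\lfloor\ell/6\rfloor$, found by moving from $x$ along a geodesic towards $o$. So the cells have size $\asymp\ell^d$. Consequently $M\asymp N^\beta=\sigma^{2\beta}$ and $\ell\asymp M^{\tau/b}$.

Suppose $\mathcal F_U$ and $\mathcal F_{U'}$ are dependent, where $U$ and $U'$ are disjoint. Then both sets meet $W_n$, and their union meets every cell. So $|U|+|U'|\ge M$, and every vertex of the connected set $W_n$ is within $2\ell$ of $U\cup U'$. Thus $\operatorname{dist}(U,U')\le4\ell+1$. This proves (12), and (13) gives the stated bound.

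**(b)** Take any $M=\lceil(\log N)^{b/\alpha-1}\rceil$ cells of nearly equal size. Then $\theta\le N^{-1/3}$.

For a nonempty finite set $I$, the coefficient $\mathbb E\prod_{x\in I}\omega_x$ vanishes unless $I\subset W_n$ and $I$ meets every cell. In that case, expanding $e^{i\theta\omega_x}=\cos\theta+i\omega_x\sin\theta$ bounds its modulus by
$$\theta^{|I|}\le\theta^M\le\exp\big(-\tfrac13(\log N)^{b/\alpha}\big)\le e^{-cn^b}.$$
So the density of any $k$ spins with respect to $\mathbb P_0$ is within $2^ke^{-cn^b}$ of $1$. The covariance in (M) is therefore at most $3\cdot2^ke^{-cn^b}$. It vanishes if $s>2n$, since then one of the two sets misses $W_n$. This proves (1) with uniform constants, and (13) gives the stated bound. ∎

### Part (c)

Call a field of signs *admissible* if it has the following properties:

- it is stationary and invariant under the global sign change;
- its spins are pairwise independent;
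- it satisfies (12) with $\tau=1$ and $C=10$;
- it is $r$-dependent for some integer $r$, meaning that sets at distance greater than $r$ are independent.

Independent fair signs are admissible. Given an admissible $r$-dependent field $\omega$, we construct a small admissible perturbation $\omega'$ that satisfies the lower bound at one large scale.

**Construction.** Take a large odd integer $\ell$. Let $M$ be the $d$-th power of an odd integer, with $\ell^b\le M\le C\ell^b$. Let $Q$ be the centred cube of side $L=\ell M^{1/d}$, divided into $M$ cubic cells of side $\ell$. Put
$$N=|Q|,\qquad\delta=1/\log N,\qquad\theta=\ell^{-d/2}(\log N)^2.$$
Then $M\asymp N^\beta$. We take $\ell$ so large that $w_r\le\log N$.

Under $\mathbb P_0$, obtain $\omega'$ from $\omega$ by flipping each spin independently with probability $\delta$. Write $S(U)=\sum_{y\in U}\omega'_y$. We have
$$|\mathbb E_0[e^{i\theta\omega'_y}\mid\omega]|^2=1-4\delta(1-\delta)\sin^2\theta.$$
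So $|\mathbb E_0[e^{i\theta S(U)}\mid\omega]|\le N^{-10}$ for every cube $U$ of side $\ell$. Define
$$f_x=\tfrac12\operatorname{Re}\prod_{U\text{ cell of }Q+x}\Big(e^{i\theta S(U)}-\mathbb E_0[e^{i\theta S(U)}\mid\omega]\Big).$$
Then $\mathbb E_0[f_x\mid\omega]=0$ and $|f_x-\frac12\cos\theta S(Q+x)|\le N^{-9}$.

Join distinct $x,y$ if $Q+x$ and $Q+y$ intersect. Closed neighbourhoods in this graph have size at most $\Delta=2^dN$. Put $p_0=1/(4\Delta)$. There is a stationary random set $\eta\subset\mathbb Z^d$ such that, for finite $I$,
$$\mathbb P(I\subset\eta)=p_0^{|I|}\,\mathbf 1\{\text{the cubes }Q+x,\ x\in I,\text{ are disjoint}\}.$$

To construct it on a finite set $J$, apply Lemma 6 with singleton weights $-p_0$ and all other weights zero. Give each $I\subset J$ that contains no edge the mass $p_0^{|I|}\Xi_{J\setminus\bar I}>0$. Möbius inversion gives the displayed formula, and Kolmogorov's extension theorem gives $\eta$. The formula also shows that the restrictions of $\eta$ to disjoint nonadjacent sets are independent.

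Take $\eta$ independent of $\omega$. Given $(\omega,\eta)$, multiply the conditional law of $\omega'$ in each of the disjoint cubes $Q+x$, $x\in\eta$, by $1+f_x$. This defines the new law $\mathbb P$. It is stationary and invariant under the global sign change.

**Admissibility.** Say that a finite set $D$ *fills* $x$ if it meets every cell of $Q+x$. Given $(\omega,\eta)$, the density of $\omega'|_D$ relative to $\mathbb P_0$ is
$$\prod_{x\in\eta:\ D\text{ fills }x}\big(1+\mathbb E_0[f_x\mid\omega,\omega'|_D]\big).\tag{14}$$
If $|D|<M$, the product is empty. Hence $\omega'$ is pairwise independent, $\mathbb P(\omega'_y\ne\omega_y)=\delta$, and (12) is inherited whenever $|U|+|U'|<M$.

Now let $\operatorname{dist}(U,U')>10\ell$. Neighbouring cells cannot meet $U$ and $U'$ respectively. So if $U\cup U'$ fills $x$, then $Q+x$ meets only one of the two sets, and it lies in the $\ell$-neighbourhood of that set.

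By (14), $\omega'|_U$ and $\omega'|_{U'}$ are conditionally independent given $(\omega,\eta)$. Each conditional law depends only on $\omega$ in the corresponding $\ell$-neighbourhood and on the cubes of $\eta$ contained in it. These two collections of data are independent. So $\omega'$ is $10\ell$-dependent. Since $M\ge\ell^b$, this also proves (12) when $|U|+|U'|\ge M$.

**The lower bound at this scale.** The cube $Q$ fills $x$ exactly when $|x|<\ell$. At most one such $x$ belongs to $\eta$. So (14) gives
$$\mathbb E\cos\theta S(Q)\ge\mathbb E_0\cos\theta S(Q)+\frac{p_0}4\sum_{|x|<\ell}\sum_\pm\mathbb E_0\cos\theta\big(S(Q)\pm S(Q+x)\big)-N^{-9}.\tag{15}$$

Every expectation on the right is positive. Each is the value at $u=\theta$ of a function $\mathbb E_0\prod_ye^{iuc_y\omega'_y}$ with $|c_y|\le2$, and this function is real by symmetry. Under $\mathbb P_0$ the field $\omega'$ is $r$-dependent. Apply Lemma 6 to the graph joining sites at distance at most $r$, with weights $\mathbb E_0\prod_{y\in\gamma}(e^{iuc_y\omega'_y}-1)$. Since $2\theta\le1/(8w_r^3)$, the function has no zero on $[0,\theta]$. It equals $1$ at $u=0$.

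Put $h=L/(M\log^6N)<\ell$. For $|x|\le h$,
$$\theta^2\,\mathbb E_0\big(S(Q)-S(Q+x)\big)^2\le\theta^2w_r\cdot2d|x|L^{d-1}\le2d/\log N\le1.$$
So at least $h^d$ of the expectations in (15) are at least $1/2$. Since $M^d\le C\sqrt N$, the error $N^{-9}$ is negligible, and
$$\mathbb E\cos\theta S(Q)\ge cM^{-d}(\log N)^{-6d}.$$

Under $\mathbb P_0$, the sum $S(Q)$ splits into $(r+1)^d\le\log N$ sums of independent fair signs. By (14), the law of $\omega'|_Q$ has density at most $2$ with respect to $\mathbb P_0$. Hoeffding's inequality therefore gives $\mathbb P(|S(Q)|>\sqrt N\log^2N)\le N^{-9}$.

Let $T=\theta\sqrt N=\sqrt M\log^2N$ and $g(u)=\cos(Tu)\mathbf 1\{|u|\le\log^2N\}$. Then $|\mathbb Eg(Z)|\le N^{-9}$ and $\operatorname{TV}(g)\le C\sqrt M\log^4N$. By (11),
$$\operatorname{Kol}(S(Q))\ge cM^{-d-1/2}(\log N)^{-6d-4}\ge c'\sigma^{-(2d+1)\beta}(\log N)^{-6d-4}.\tag{16}$$
The constants do not depend on the initial field $\omega$.

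**Passage to the limit.** Start from independent signs and iterate the construction. Choose the scales to grow so fast that $\sum_{i>j}\delta_i\le N_j^{-3}$ for every $j$. By Borel–Cantelli, each spin is almost surely eventually constant.

The limit field is stationary, has pairwise independent fair signs, and satisfies (12), since these properties pass to limits of finite-dimensional distributions. On $Q_j$ it agrees with the $j$-th field outside an event of probability at most $N_j^{-2}$. So (16) persists, with a smaller constant, for all large $j$. ∎
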